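\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\av}{av}
\title[A reduction criterion for Butson Hadamard matrices]{A reduction criterion and new nonexistence results for Butson Hadamard matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\ell<p$ be the two smallest prime divisors of $q$. We prove that a Butson Hadamard matrix $BH(n,q)$ with $1<n\le p\sqrt{\ell/20}$ can exist only if $\gcd(n,q)>1$. If $\ell^3\ge 20n^2$, then a $BH(n,q)$ exists if and only if a $BH(n,q')$ exists for some prime power $q'$ dividing $q$.

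For $q=\ell^\alpha p^\beta$ we also exclude almost all orders $n=o(\ell p)$ coprime to $q$ that the Lam--Leung theorem permits, and we show that a $BH(p+\ell,q)$ never exists.
\end{abstract}

\maketitle

\section{Introduction}

A $BH(n,q)$, or Butson Hadamard matrix \cite{But}, is a matrix $H$ of order $n$ over the group $\Omega_q$ of $q$th roots of unity such that $HH^\ast=nI$. Few general obstructions to the existence of such matrices are known. By a theorem of Lam and Leung \cite{LL}, an order $n>1$ must be a sum of prime divisors of $q$, repetitions allowed. The determinant gives further conditions \cite{Brock}, \cite{dL}, \cite{W}, but these are void when $n$ is even or a square.

\medskip

Czifra, Matolcsi and Sz\"oll\H{o}si \cite[Theorem~1]{CMS} showed that a $BH(n,q)$ gives rise to a nonnegative, positive definite function on $\Omega_q^n$ with prescribed support and total mass. They used it to exclude $BH(p+1,2p)$ for primes $p\equiv1\pmod 4$, and to reprove the nonexistence of $BH(p+2,2p)$ and $BH(5,12)$. More recently Bruzda, Czifra, Nagy and Sz\"oll\H{o}si \cite{BCNS} projected $BH(n,3p)$ matrices to the cube roots of unity, and excluded $BH(16,15)$, $BH(17,15)$, and certain other orders $n=p+3s$. All these applications concern special $q$ with two prime divisors, one of which is $2$ or $3$.

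\medskip

In Section~\ref{sec2} we combine positive definiteness with projections, and obtain a necessary condition which couples the two projections belonging to a factorization of $q$. Section~\ref{sec3} derives from it our main result, Theorem~\ref{main}, in which $q$ may have any number of prime divisors. If $\ell<p$ are the two smallest ones, then every $BH(n,q)$ with $n>1$ and $\gcd(n,q)=1$ satisfies
\begin{equation}\label{intro}
n>p\sqrt{\ell/20},
\end{equation}
whereas the Lam--Leung theorem gives $n\ge p+\ell$. Moreover, if $\ell^3\ge20n^2$, then every $BH(n,q)$ projects to a Butson Hadamard matrix whose root order is a prime power. In this range the conclusion is stronger than that of \cite[Theorem~1]{CMS}, and it is sufficient for existence as well as necessary. We are not aware of any earlier bound of the type \eqref{intro} that grows faster than linearly in the primes. A construction of Schmidt, Wong and Xiang \cite{SWX}, recalled in Example~\ref{ex}, suggests what the right order of magnitude should be.

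\begin{conjecture}\label{conj}
The right side of \eqref{intro} can be replaced by $c\ell p$, with an absolute constant $c>0$.
\end{conjecture}

Section~\ref{sec4} treats $q=\ell^\alpha p^\beta$. There we prove Conjecture~\ref{conj} for almost all orders. Since \eqref{intro} is of no use for $\ell\le19$, we also give results that apply to small primes. If $\ell\ge7$, then no order $1<n<2p$ coprime to $q$ occurs, and the order $p+\ell$ does not occur for any $\ell$. The latter statement contains two of the three applications in \cite{CMS}, and also covers cases in which the criterion of \cite{CMS} is known to be inconclusive. None of the proofs uses a computer.

\section{A necessary condition on the components of a $BH(n,q)$}\label{sec2}

Throughout, $n>1$. For $x\in\Omega_d$ let $\kappa(x):=\E_u\,x^u$, where $\E_u$ is the average over $u\in\Z_d^\ast$. This normalized Ramanujan sum equals $\mu(e)/\varphi(e)$, where $e$ is the order of $x$, so it does not depend on $d$. We have $\kappa(1)=1$, and
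\begin{equation}\label{k1}
|\kappa(x)|\le\frac1{r-1}\quad\text{if $x\ne1$ and the order of $x$ has no prime divisor below $r$.}
\end{equation}
If $d$ is a power of the prime $r$, then
\begin{equation}\label{k2}
\kappa=-\frac1{r-1}\ \text{ on }\Omega_r\setminus\{1\},\qquad \kappa=0\ \text{ on }\Omega_d\setminus\Omega_r.
\end{equation}
The function $\kappa$ is positive definite. For $f\colon\Omega_d\to\R$ we put
\[(f\ast\kappa)(x):=\sum_sf(s)\kappa(x\overline s),\qquad
\|f\|_\kappa^2:=\sum_{s,s'}f(s)f(s')\kappa(s'\overline{s})=\E_u\Big|\sum_sf(s)\overline s^{\,u}\Big|^2.\]

Let $H$ be a $BH(n,q)$, and let $q=q_1q_2$ with coprime factors. Then $H$ is an entrywise product $H=K\circ P$ of unique matrices $K$ over $\Omega_{q_1}$ and $P$ over $\Omega_{q_2}$. We call $K$ a \emph{primary component} of $H$ if $q_1$ is a prime power. Up to Galois conjugation, the components are the power projections of \cite{BCNS}. They need not be Hadamard matrices.

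\medskip

For $u\in\Z_{q_1}^\ast$ and $v\in\Z_{q_2}^\ast$ the matrix $[K_{ik}^uP_{ik}^v]$ is a Galois conjugate of $H$, and is therefore Hadamard. An average over all automorphisms appears in \cite{CMS}. We average over $v$ only, with weights that depend on the row. This removes $P$ and leaves $K$ multiplied entrywise by a real matrix, which we are free to design. The resulting estimate is an instance of Schur's bound for entrywise products \cite{Schur}.

\begin{theorem}\label{crit}
Let $H=K\circ P$ be a $BH(n,q)$, let $j$ be a row index, and let $f_1,\dots,f_n\colon\Omega_{q_2}\to\R$. Put $\rho_{ik}:=(f_i\ast\kappa)(P_{ik}\overline P_{jk})$. Then for all $u\in\Z_{q_1}^\ast$ and $\xi\in\mathbb C^n$,
\[\sum_k\Big|\sum_i\xi_i\rho_{ik}K_{ik}^u\Big|^2\le n\sum_i|\xi_i|^2\|f_i\|_\kappa^2.\]
In particular, if all $\|f_i\|_\kappa\le1$, then the matrix $[\rho_{ik}K_{ik}]$ has operator norm at most $\sqrt n$.
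\end{theorem}
\begin{proof}
With $\phi_i(v):=\sum_sf_i(s)\overline s^{\,v}$ we have
\[\sum_i\xi_i\rho_{ik}K_{ik}^u=\E_v\Big[\overline P_{jk}^{\,v}\sum_i\xi_i\phi_i(v)K_{ik}^uP_{ik}^v\Big].\]
By convexity, and by the orthogonality of the rows of $[K_{ik}^uP_{ik}^v]$, the sum over $k$ of the squared moduli is at most $\E_v\,n\sum_i|\xi_i\phi_i(v)|^2$.
\end{proof}

From now on $\ell<p$ are the two smallest prime divisors of $q$, and $q_1$ is the largest power of $\ell$ dividing $q$. The letters $h,i,j$ denote rows, and $k,m$ denote columns.

The functions $f_i$ will be read off from the inner products of the rows. For a prime $r\mid q$, an \emph{$r$-cycle} of a pair of distinct rows $\{i,j\}$ is a set of $r$ columns $k$ on which the quotient $H_{ik}\overline H_{jk}$ runs through a coset of $\Omega_r$. Cycles of a pair of columns are sets of rows, defined in the same way.

\begin{lemma}[Lam and Leung {\cite[Corollaries~3.4 and~4.9]{LL}}]\label{LL}
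If $q$ has only two prime divisors, or if $n\le\ell(p-1)$, then the terms of any vanishing sum of $n$ elements of $\Omega_q$ can be partitioned into cosets of groups $\Omega_r$ with $r\mid q$ prime.
\end{lemma}

One of these hypotheses will always hold. We fix a partition into cycles for every unordered pair of rows and every unordered pair of columns. The $\ell$-cycles are called \emph{short}, and all others \emph{long}. On a short cycle the quotient of the entries of $P$ is constant, and that of $K$ runs through a coset of $\Omega_\ell$. On a long cycle of length $r$ the quotient of $K$ is constant, and that of $P$ runs through a coset of $\Omega_r$. Hence $K$ is Hadamard if no pair of rows has a long cycle, and $P$ is Hadamard if no pair of rows has a short one. The same holds for columns.

\medskip

Let $S_{ij}$ be the set of values taken by $P_{ik}\overline P_{jk}$ on the short cycles of $\{i,j\}$, and let $S_{jj}:=\emptyset$. Define
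\[\rho^j_{ik}:=\sum_{s\in S_{ij}}\kappa(P_{ik}\overline P_{jk}\overline s).\]
Theorem~\ref{crit}, with the indicator functions $f_i=\one_{S_{ij}}$ and with $\xi_i=\overline K_{im}^{\,u}$, gives
\begin{equation}\label{key}
\sum_k\Big|\sum_i\rho^j_{ik}(K_{ik}\overline K_{im})^u\Big|^2\le n\sum_i\|\one_{S_{ij}}\|_\kappa^2\qquad\text{for all }j,m,u.
\end{equation}
Here $\rho^j_{ik}$ is close to $1$ at all $\ell$ columns of a short cycle, while the right side counts this cycle only once. This gain of a factor $\ell$ is what we exploit.

\section{Reduction to prime powers}\label{sec3}

In this section $H=K\circ P$ is a $BH(n,q)$ with $n\le p\sqrt{\ell/20}$. Thus $n\le\ell(p-1)$, and Lemma~\ref{LL} applies. Writing $t:=n/p$ and $\varepsilon:=1/20$, the assumption reads
\[t^2\le\varepsilon\ell.\]
A pair of rows or columns has at most $t$ long cycles. Our aim is to show that short and long cycles cannot coexist.

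\begin{lemma}\label{spread}
Assume that $\ell\nmid n$ or $n<\ell\sqrt p$. If $K$ is not Hadamard, then every pair of rows and every pair of columns has a long cycle.
\end{lemma}
\begin{proof}
This is clear if $\ell\nmid n$, so let $n<\ell\sqrt p$. By symmetry it is enough to consider rows. Some pair $\{i,j\}$ has a cycle of length $r\ge p>(n/\ell)^2$. Let $h$ be a third row. Every pair has at most $n/\ell$ cycles, so our cycle contains two columns $k\ne m$ which share a cycle of $\{i,h\}$, and also share a cycle of $\{h,j\}$. Put $\gamma_{ij}:=H_{ik}\overline H_{jk}\overline H_{im}H_{jm}$, and define $\gamma_{ih},\gamma_{hj}$ likewise. The orders of these three roots of unity are the lengths of the three cycles, so they are primes. As $\gamma_{ij}=\gamma_{ih}\gamma_{hj}$, they all equal $r$. Hence $\{i,h\}$ and $\{h,j\}$ have long cycles. Every pair is reached in at most two such steps.
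\end{proof}

For each column $k$ we define a graph on the rows, joining $i$ and $j$ if $P_{ik}\overline P_{jk}\in S_{ij}$. This relation is symmetric. If two distinct rows are not joined, then $k$ lies on one of their long cycles. Let $A_{jk}$ be the set of neighbours of $j$, and let $d_{jk}:=|A_{jk}|$. For $y\in\R^n$ we define the seminorm $N_k(y)\ge0$ by
\begin{equation}\label{N}
N_k(y)^2:=\frac n{p^2}\,\E_u\sum_m\Big|\sum_iy_i(K_{ik}\overline K_{im})^u\Big|^2
=\frac n{p^2}\sum_{i,h,m}y_iy_h\,\kappa(K_{ik}\overline K_{im}\overline K_{hk}K_{hm}).
\end{equation}
It takes the value $t$ at each standard basis vector. Inequality \eqref{key} will bound the numbers $N_k(\one_{A_{jk}})$ from above, and the next lemma bounds them from below.

\begin{lemma}\label{lower}
If every pair of rows and every pair of columns has a long cycle, then for every $k$
\[\sum_jd_{jk}N_k(\one_{A_{jk}})\ge\Big(\frac12-\frac t\ell\Big)\sum_jd_{jk}^2.\]
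\end{lemma}
\begin{proof}
Suppose that elements $x_\nu\in\Omega_{q_1}$ carry weights $c_\nu\ge0$ of total $C$, and that those equal to $1$ have total weight $C_1$. Then $\sum c_\nu\kappa(x_\nu)\ge(\ell C_1-C)/(\ell-1)$ by \eqref{k2}, and so
\begin{equation}\label{weight}
\Big|\sum_\nu c_\nu\kappa(x_\nu)\Big|\ge C_1-C/\ell.
\end{equation}
Let $y$ be a nonnegative vector with coordinate sum $Y$. We estimate $N_k(y)$ in two ways.

First we use the long cycles of the columns. For every $m$, including $m=k$, there is an $s$ such that $K_{ik}\overline K_{im}=s$ for at least $p$ rows $i$. By \eqref{weight},
\[\Big(\E_u\Big|\sum_iy_i(K_{ik}\overline K_{im})^u\Big|^2\Big)^{1/2}\ge\Big|\sum_iy_i\kappa(K_{ik}\overline K_{im}\overline s)\Big|\ge p\min_iy_i-Y/\ell.\]
There are $n$ values of $m$, and therefore
\begin{equation}\label{first}
N_k(y)\ge n\min_iy_i-tY/\ell.
\end{equation}

Next we use the long cycles of the rows. Fix a row $h$. If $i\notin A_{hk}$, then $K_{ik}\overline K_{im}\overline K_{hk}K_{hm}=1$ for at least $p$ columns $m$. Apply the Cauchy--Schwarz inequality for the form \eqref{N} to $y$ and the $h$th basis vector, and then apply \eqref{weight} with $C=nY$. This gives
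\begin{equation}\label{second}
N_k(y)\ge\frac1p\Big|\sum_{i,m}y_i\,\kappa(K_{ik}\overline K_{im}\overline K_{hk}K_{hm})\Big|\ge Y-\sum_{i\in A_{hk}}y_i-tY/\ell.
\end{equation}

Now take $y:=\sum_jd_{jk}\one_{A_{jk}}$, so that $y_i=\sum_{j\in A_{ik}}d_{jk}$ and $Y=\sum_jd_{jk}^2$. Choose $h$ with $y_h$ minimal. Since $y_i\le nd_{ik}$, we have
\[\sum_{i\in A_{hk}}y_i\le n\sum_{i\in A_{hk}}d_{ik}=ny_h.\]
Adding \eqref{first} and \eqref{second} yields $2N_k(y)\ge Y-2tY/\ell$. The lemma follows from the triangle inequality for $N_k$.
\end{proof}

\begin{lemma}\label{noshort}
If every pair of rows and every pair of columns has a long cycle, then $P$ is Hadamard.
\end{lemma}
\begin{proof}
We have $1\le t\le p$, and in particular $t/\ell\le\varepsilon$. Let $b_{ij}$ be the number of short cycles of $\{i,j\}$, and put
\[B:=\sum_{i\ne j}b_{ij},\qquad D:=\sum_{j,k}d_{jk}^2,\qquad Z:=\varepsilon(1+\varepsilon)n\ell B,\]
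where the first sum is over ordered pairs. We assume that $B>0$ and derive a contradiction.

The rows $i,j$ are joined in the $\ell b_{ij}$ columns of their short cycles, and in at most $|S_{ij}|\le b_{ij}$ columns of each long cycle. Hence
\begin{equation}\label{deg1}
\sum_{j,k}d_{jk}\le(\ell+t)B\le(1+\varepsilon)\ell B.
\end{equation}

Let $\Gamma$ be a short cycle of $\{i,j\}$, and let $h$ be a third row. On the columns which lie both on a long cycle of $\{i,h\}$ and on a long cycle of $\{h,j\}$, the quotient $K_{ik}\overline K_{jk}$ takes at most $t^2$ values. On $\Gamma$ its values are distinct. So $h\in A_{ik}\cup A_{jk}$ for all but at most $t^2$ columns $k\in\Gamma$. For $h\in\{i,j\}$ this holds without exception. Summing over $h$, we get $\sum_{k\in\Gamma}(d_{ik}+d_{jk})\ge n(\ell-t^2)$, and therefore
\begin{equation}\label{deg2}
2D=\sum_{j,k}\sum_{i\in A_{jk}}(d_{ik}+d_{jk})\ge(1-\varepsilon)n\ell B.
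\end{equation}

Every pair has a long cycle, so $|S_{ij}|\le(n-p)/\ell\le(p-1)t/\ell$. By \eqref{k1} it follows that
\[\|\one_{S_{ij}}\|_\kappa^2\le(1+\varepsilon)b_{ij}\quad(i\ne j),\qquad|\rho^j_{ik}-\one_{A_{jk}}(i)|\le t/\ell.\]
Write $\rho^j_k$ for the vector $(\rho^j_{ik})_i$. The second of these bounds gives
\[N_k(\one_{A_{jk}})\le N_k(\rho^j_k)+nt^2/\ell\le N_k(\rho^j_k)+\varepsilon n.\]
We insert the first one into \eqref{key}, sum over $j$ and $m$, and average over $u$, to find
\[\sum_{j,k}N_k(\rho^j_k)^2\le\frac n{p^2}\cdot n^2(1+\varepsilon)B\le Z.\]
Lemma~\ref{lower}, the Cauchy--Schwarz inequality and \eqref{deg1} now yield
\[\frac9{20}D\le\sum_{j,k}d_{jk}N_k(\rho^j_k)+\varepsilon n\sum_{j,k}d_{jk}\le\sqrt{DZ}+Z.\]
However, \eqref{deg2} shows that $D>0$ and $Z/D\le2\varepsilon(1+\varepsilon)/(1-\varepsilon)=21/190<1/9$. We arrive at $9/20<1/3+1/9=4/9$, which is false.
\end{proof}

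We can now prove the main result.

\begin{theorem}\label{main}
Let $\ell<p$ be the two smallest prime divisors of $q$, and let $H$ be a $BH(n,q)$ with
\[1<n\le p\sqrt{\ell/20}.\]
Then $\gcd(n,q)>1$. If, in addition, $\ell\nmid n$, or $n<\ell\sqrt p$, or $q$ has only two prime divisors, then some primary component of $H$ is a Hadamard matrix.
\end{theorem}
\begin{proof}
We prove the second assertion by induction on the number of prime divisors of $q$. If there are only two and $\ell\mid n$, then $n<\ell p$ rules out long cycles, and $K$ is Hadamard. In the other cases Lemmas~\ref{spread} and~\ref{noshort} show that $K$ or $P$ is Hadamard. We are done, unless $P$ is a $BH(n,q_2)$ and $q_2$ is not a prime power. Then let $p<p'$ be the two smallest prime divisors of $q_2$. We have $n\le p'\sqrt{p/20}$ and $n<p\sqrt{p'}$, so the induction hypothesis applies to $P$. The primary components of $P$ are among those of $H$.

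The first assertion is trivial if $\ell\mid n$. Otherwise some primary component is a $BH(n,r^\alpha)$ for a prime $r\mid q$, and this forces $r\mid n$ by \cite{LL}.
\end{proof}

\begin{corollary}\label{iff}
If every prime divisor $r$ of $q$ satisfies $r^3\ge20n^2$, then a $BH(n,q)$ exists if and only if a $BH(n,q')$ exists for some prime power $q'$ dividing $q$.
\end{corollary}
\begin{proof}
We may assume that $q$ is not a prime power. Then $n\le\ell\sqrt{\ell/20}$, so the second part of Theorem~\ref{main} applies. Conversely, a $BH(n,q')$ is a $BH(n,q)$.
\end{proof}

Let us compare this with \cite[Theorem~1]{CMS}. As noted there, if the required positive definite function exists for $(n,q')$, then it exists for $(n,q)$ whenever $q'\mid q$. Corollary~\ref{iff} shows that the function must already exist for a prime power $q'\mid q$, and that for some such $q'$ it must come from an actual matrix.

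\begin{example}\label{ex}
Let $q=1009\cdot1013$. The Lam--Leung theorem permits the $21$ orders $1013a+1009b$ with $a,b\ge1$ and $a+b\le7$. Theorem~\ref{main} excludes all of them.

In the opposite direction, a $BH(s^2,q)$ exists whenever the prime power $s$ is a sum of prime divisors of $q$, see \cite{SWX}. Suppose that $\ell<p<4\ell$ and that $s=2\ell+p$ is a prime, as happens for $(\ell,p)=(29,31)$. Then there is a $BH(n,\ell p)$ with $\gcd(n,\ell p)=1$ and $n=s^2<9\ell p$. So the constant in Conjecture~\ref{conj} cannot be as large as $9$.
\end{example}

\section{On $BH(n,q)$ matrices when $q$ has two prime divisors}\label{sec4}

In this section $q=\ell^\alpha p^\beta$ with $\alpha,\beta\ge1$. By Lemma~\ref{LL} the order of a $BH(n,q)$ has the form $n=ap+b\ell$ with integers $a,b\ge0$. We first show that if $n$ is small compared with $\ell p$, then one of the two summands is a small fraction of $n$.

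\begin{theorem}\label{balanced}
If a $BH(n,\ell^\alpha p^\beta)$ exists and $n=ap+b\ell$ with integers $a,b\ge0$, then
\[ab(\ell p)^2<7n^3.\]
\end{theorem}
\begin{proof}
Put $\eta:=n/(\ell p)$, $\lambda:=b\ell/n$ and $\theta:=ab/n=\eta\lambda(1-\lambda)$. Suppose that the claim fails, that is, $\theta\ge7\eta^2$. Then $a,b\ge1$ and $\eta\le1/28$. Since $n\ge p+\ell$, we get $\ell\ge29$, $p\ge31$ and $n\ge60$. Since $n<\ell p$, every pair of rows or columns has exactly $a$ long and $b$ short cycles.

Let $x_{ik}$ be the proportion of the rows $j\ne i$ for which $k$ lies on a short cycle of $\{i,j\}$. Let $x'_{ik}$ be the proportion of the columns $m\ne k$ for which $i$ lies on a short cycle of $\{k,m\}$. Writing $\av$ for the average over all $(i,k)$, we estimate $\av x(1-x')$ from both sides.

\medskip

Every row of $x$ and every column of $x'$ has mean $\lambda$. Let $c_k$ be the mean of the $k$th column of $x$, and $c'_i$ the mean of the $i$th row of $x'$. Fix $k$, put $z_i:=x_{ik}-c_k$ and $V:=\frac1n\sum_i z_i^2$, and let $R_{ij}\in\{0,1\}$ indicate whether $k$ lies on a short cycle of $\{i,j\}$. Over the ordered pairs $i\ne j$, the means of
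\[(R_{ij}-c_k)(z_i+z_j),\qquad(R_{ij}-c_k)^2,\qquad(z_i+z_j)^2\]
are $2V$, $c_k(1-c_k)$ and $2V-2V/(n-1)$, respectively. Thus $V\le c_k(1-c_k)/2$ by the Cauchy--Schwarz inequality. By concavity $\av(x_{ik}-c_k)^2\le\lambda(1-\lambda)/2$, and the same bound holds for $\av(x'_{ik}-c'_i)^2$. The columns of $x'-\lambda$ and the rows of $[x_{ik}-c_k]$ have mean zero, so
\[\av(x-\lambda)(x'-\lambda)=\av(x_{ik}-c_k)(x'_{ik}-c'_i)\le\lambda(1-\lambda)/2.\]
It follows that
\begin{equation}\label{mix}
\av x(1-x')\ge\frac{\lambda(1-\lambda)}2=\frac\theta{2\eta}.
\end{equation}

For the upper bound, let $T_{km}$ be the set of values of $K_{ik}\overline K_{im}$ on the long cycles of $\{k,m\}$, with $T_{kk}:=\emptyset$, and define
\[\tau^m_{ik}:=\sum_{s\in T_{km}}\kappa(K_{ik}\overline K_{im}\overline s),\qquad X_{ik}:=\frac1{n-1}\sum_j\rho^j_{ik},\qquad X'_{ik}:=\frac1{n-1}\sum_m\tau^m_{ik}.\]
By \eqref{k2} we have $\|\one_{S_{ij}}\|_\kappa^2\le b$ and $\|\one_{T_{km}}\|_\kappa^2\le a$. For all $j$ and $m$, the Cauchy--Schwarz inequality and \eqref{key} give
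\[\sum_{i,k}\rho^j_{ik}\tau^m_{ik}=\E_u\sum_k\Big(\sum_{s\in T_{km}}\overline s^{\,u}\Big)\Big(\sum_i\rho^j_{ik}(K_{ik}\overline K_{im})^u\Big)\le(n-1)\sqrt{nab}.\]
Hence $\av XX'\le\frac n{n-1}\sqrt\theta$. Again by \eqref{k2}, we have entrywise
\[0\le x\le X+\frac b{p-1},\qquad0\le1-x'\le X'+\frac a{\ell-1}.\]
The numbers $\rho^j_{ik}$ are at most $1$, and their sum over any long cycle of $\{i,j\}$ is zero. So $\av X\le\lambda$, and similarly $\av X'\le1-\lambda$. Altogether,
\[\av x(1-x')\le\frac n{n-1}\sqrt\theta+\theta\Big(\frac p{p-1}+\frac\ell{\ell-1}+\frac{\eta\ell p}{(\ell-1)(p-1)}\Big)\le\frac{60}{59}\sqrt\theta+2.11\,\theta.\]
Comparing this with \eqref{mix} and multiplying by $\eta/\theta$, we obtain the contradiction
\[\frac12\le\frac{60}{59\sqrt7}+\frac{2.11}{28}<0.47.\qedhere\]
\end{proof}

\begin{corollary}\label{density}
At most $28M^3/(\ell p)^2$ integers $1<n\le M$ coprime to $\ell p$ are orders of $BH(n,\ell^\alpha p^\beta)$ matrices.
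\end{corollary}
\begin{proof}
Such an order is $ap+b\ell$ with $a,b\ge1$. The larger summand is at least $n/2$, so by Theorem~\ref{balanced} the smaller one is less than $14M^2/(\ell p)$. Each of the two possibilities leaves at most $14M^3/(\ell p)^2$ pairs $(a,b)$.
\end{proof}

For $2p\le M<\ell p$ the Lam--Leung theorem permits at least $\lfloor M/(2p)\rfloor\lfloor M/(2\ell)\rfloor\ge M^2/(16\ell p)$ orders $n\le M$ coprime to $\ell p$. By Corollary~\ref{density}, only a proportion $O(M/(\ell p))$ of them can occur. In this sense Conjecture~\ref{conj} holds for almost all orders.

\medskip

We turn to orders below $2p$, where Theorem~\ref{crit} can be applied with no loss in the constants. For $q=3p$ and $p\equiv2\pmod3$ the following normal form was obtained in \cite{BCNS}, in a larger range of $n$. Its last step is taken from there. As usual, $J$ is the all $1$ matrix.

\begin{lemma}[cf.~{\cite[Lemma~3.1]{BCNS}}]\label{gram}
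Let $n=p+b\ell<2p$ with $b\ge1$, and assume that $\ell\ge3$ or $b=1$. The rows and columns of a $BH(n,\ell^\alpha p^\beta)$ can be multiplied by elements of $\Omega_{q_1}$ so that the quotient of $K$ equals $1$ on every long cycle. Then all rows and columns of $K$ have the same sum $\sigma$, and
\[|\sigma|^2=n-p+np=p^2+b\ell(p+1)=n^2-b\ell(n-1).\]
\end{lemma}
\begin{proof}
Every pair has one long and $b$ short cycles. Let $c_{ij}$ be the value of $K_{ik}\overline K_{jk}$ on the long cycle of $\{i,j\}$. We claim that the three long cycles determined by three rows have a common column. If not, then a column on two of them lies on a short cycle of the third pair, and the quotient of $K$ for that pair has a prescribed value there. So any two of the long cycles share at most $b$ columns. This gives $n\ge3p-3b$, that is, $b(\ell+3)\ge2p$, which contradicts the assumptions.

Hence $c_{ij}=c_{ih}c_{hj}$, and multiplying each row $i>1$ by $\overline c_{i1}$ makes all $c_{ij}$ equal to $1$. We treat the columns in the same way, which does not change the quotients of the rows. Now $KK^\ast=K^\ast K=(n-p)I+pJ$. Computing $KK^\ast K$ in two ways gives $KJ=JK=\sigma J$ for some $\sigma$, and summing the entries of $KK^\ast$ gives $|\sigma|^2$.
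\end{proof}

\begin{theorem}\label{small}
Let $n>1$ be coprime to $\ell p$. There is no $BH(n,\ell^\alpha p^\beta)$ if $\ell\ge7$ and $n<2p$, or if $\ell=5$ and $n\le4p/3$.
\end{theorem}
\begin{proof}
Such a matrix would have order $n=p+b\ell$ with $1\le b<p$. We show that every matrix as in Lemma~\ref{gram} satisfies
\begin{equation}\label{sigma}
(p-b)(|\sigma|-p)^2\le(p-1)b^2\ell.
\end{equation}
For $i>1$ define $F_i\colon\Omega_{q_2}\to\R$ as follows. On a coset of $\Omega_p$ containing $e$ elements of $S_{i1}$, let $F_i$ be $1$ at these elements and $-e/(p-e)$ at the others. All coset sums of $F_i$ vanish, so $F_i\ast\kappa=\frac p{p-1}F_i$ by \eqref{k2}. Also $\sum_sF_i(s)^2\le bp/(p-b)$. With $C:=\sqrt{(p-1)b/(p-b)}$, the functions $f_i:=\frac{p-1}{pC}F_i$ therefore satisfy $\|f_i\|_\kappa\le1$ and $f_i\ast\kappa=F_i/C$. Let $f_1:=\one_{\{1\}}$, and consider the matrix $[\rho_{ik}K_{ik}]$ of Theorem~\ref{crit} for $j=1$.

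Its first row has sum $\sigma$. For $i>1$ the number $1-F_i(P_{ik}\overline P_{1k})$ vanishes except at $p-e$ columns of the long cycle of $\{i,1\}$, for some $e\le b$, where it equals $p/(p-e)$. So the $i$th row sum has modulus at least $(|\sigma|-p)/C>0$. Applying the norm bound to the all $1$ vector, we get
\[|\sigma|^2+(n-1)(|\sigma|-p)^2/C^2\le n^2.\]
As $n^2-|\sigma|^2=b\ell(n-1)$, this is \eqref{sigma}.

Multiply \eqref{sigma} by $(|\sigma|+p)^2$ and use $|\sigma|^2-p^2=b\ell(p+1)$ to obtain
\[\ell(p-b)(p+1)^2\le(p-1)(|\sigma|+p)^2.\]
With $t=n/p$ we have $|\sigma|\le(p+1)\sqrt t$, and hence $\ell(p-b)<p(1+\sqrt t)^2$. Since $b\ell=(t-1)p$, this means that $\ell<2t+2\sqrt t$. The right side is less than $7$ for $t<2$, and less than $5$ for $t\le4/3$.
\end{proof}

Several special cases of our last theorem were known. These are $q=2p^\beta$ \cite[Theorem~7.9]{BBS}, the order $5$ \cite{Haa}, the pair $(n,q)=(8,15)$ \cite[Theorem~4.11]{LOS}, and circulant matrices with $q=\ell p$ and $\ell\ge5$ \cite{HS}.

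\begin{theorem}\label{sum}
There is no $BH(p+\ell,\ell^\alpha p^\beta)$ for any primes $\ell<p$ and any $\alpha,\beta\ge1$.
\end{theorem}
\begin{proof}
Let $H$ be such a matrix, normalized as in Lemma~\ref{gram} with $b=1$. Then \eqref{sigma} says that $|\sigma|\le p+\sqrt\ell$. Since $|\sigma|^2=p^2+\ell p+\ell$, we get $\ell\le2\sqrt\ell$, so $\ell\in\{2,3\}$.

Two rows of $K$ differ in at most $\ell$ places. Hence some column of $K$ contains at most $\ell(n-1)$ ordered pairs of unequal entries. It is not constant, because $|\sigma|<n$. If no value occurred in it $n-1$ times, then it would contain at least $4(n-2)>\ell(n-1)$ such pairs. After multiplying $H$ by a scalar, this column thus consists of $n-1$ ones and one entry $\zeta$. From $|\sigma|^2=n^2-(n-1)|1-\zeta|^2$ we find $|1-\zeta|^2=\ell$. So $\zeta$ has order $4$ if $\ell=2$, and order $3$ if $\ell=3$.

Any other row or column of $K$ has the same sum. The integer relations among the elements of $\Omega_{q_1}$ are generated by the cosets of $\Omega_\ell$, so its multiplicities differ from those of our column by a constant on each coset. Every coset has an element other than $1$ and $\zeta$, so these constants are nonnegative. Their sum is zero, so they all vanish. After a permutation of the columns, we therefore have $K=J+(\zeta-1)I$.

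Multiply the rows by elements of $\Omega_{q_2}$ so that $P_{ii}=1$ for all $i$. The columns $i$ and $j$ do not lie on the long cycle of the rows $\{i,j\}$, so both lie on the unique short cycle. This gives $P_{ij}=\overline P_{ji}$. Thus $W:=H-\zeta I$ is Hermitian with zero diagonal, and
\[W^2+2\operatorname{Re}(\zeta)W=(n-1)I.\]
If $\ell=2$, then $W$ has an odd number of eigenvalues, each equal to $\pm\sqrt{n-1}$, and its trace cannot be zero. If $\ell=3$, then $2W-I$ has eigenvalues $\pm\sqrt{4n-3}$ and trace $-n$. So $4n-3$ divides $n^2$, and hence it divides $16n^2-(4n-3)(4n+3)=9$. This is impossible, as $n\ge8$.
\end{proof}

\begin{example}
It is reported in \cite[Section~2]{CMS} that the function required by \cite[Theorem~1]{CMS} exists for $(n,q)=(8,15)$, and hence for $n=8$ and every multiple $q$ of $15$. That criterion therefore excludes none of the pairs $(8,3^\alpha5^\beta)$, while Theorem~\ref{sum} excludes all of them.
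\end{example}

For two prime divisors, Theorem~\ref{balanced} reduces Conjecture~\ref{conj} to the orders $ap+b\ell$ in which one summand is much smaller than the other. The proof of \eqref{deg2} needs fewer than $\sqrt\ell$ long cycles in each inner product, and we do not know how to remove this restriction.

\end{document}
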